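\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}\allowdisplaybreaks

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{{\rm i}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sL}{\mathscr{L}}

\begin{document}

\title{\Large\bf On the Observability of Almost Periodic and Many-Body Schr\"odinger Equations from Rough Non-Periodic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
We consider the Schr\"odinger equation
\[
\ii\partial_t u=-\Delta u+V(x)u
\]
on $\R^d$, $d\geq 1$, where $V$ is a finite sum of almost periodic potentials, bounded periodic potentials with unrelated lattices, uniformly continuous layered potentials and bounded many-body interactions. We prove that it is observable, on every time set of positive measure, from $\Lambda+F$. Here $F$ is any measurable set of positive measure and $\Lambda$ is any relatively dense subset of a lattice or of a cut-and-project set. More generally, for these potentials thickness characterizes observability in a class of weights which contains such sets, their Boolean combinations and all bounded uniformly continuous functions. The proof localizes twice in phase space and freezes the coefficients along a ray. The case of a completely arbitrary thick set remains open.\\

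{\bf MSC 2020:} 35Q41, 93B07, 42B37, 52C23.
\end{abstract}

\section{Introduction}

This paper is concerned with the Schr\"odinger equation
\begin{align}\label{eq}
\ii\partial_t u=H_Vu,\quad u(0)=u_0,\qquad H_V:=-\Delta+V(x),
\end{align}
where $V\in L^\infty(\R^d)$ is real. Let $w\geq0$ be a bounded measurable weight and let $J\subset\R$ be measurable. We say that \eqref{eq} is observable from $(J,w)$ if
\begin{align}\label{obs}
\|u_0\|_2^2\leq C\int_J\int_{\R^d}w(x)\,|e^{-\ii tH_V}u_0(x)|^2\,dx\,dt,\qquad u_0\in L^2(\R^d).
\end{align}
The weight is called thick if its averages over the balls of some fixed radius are bounded below by a positive constant. A set $E$ is identified with the weight $\chi_E$.

For $V=0$ thickness is necessary, and on the line it is also sufficient \cite{HWW,MP}. Su, Sun and Yuan \cite{SSY} extended the one-dimensional result to bounded continuous potentials and arbitrarily small times. In higher dimensions a thick set may miss entire lines, and much less is known. Whether every thick set is observable for $V=0$ is a question of G.~Wang, see \cite{WX}. For uniformly continuous weights it was asked by Green and Kleinhenz \cite[Question 1]{GK}. Beyond the geometric control condition, positive answers were given for periodic open sets \cite{Tau,Wun}, for sets which are thick at scales shrinking at infinity \cite{LY}, for uniformly continuous weights satisfying a comb condition \cite{GK} and for radial sets \cite{WX}.

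The result closest to ours is due to Le Balc'h and Martin \cite{LM}. They proved \eqref{obs} in the plane when $V$ is bounded, $E$ is measurable of positive measure, and both are periodic with the same periods. The common periodicity reduces the problem to a family of problems on a torus, where the methods of \cite{BBZ,BZ} apply. We will remove the common periodicity and the restriction on the dimension, and still assume no regularity of the pieces of $E$.

Our basic tool is the short-time Fourier transform (cf.\ \cite{Gr}) with a compactly supported window. Let $Y\subset\R^d$ be a subspace of dimension $m$, and let $\varphi\in C_c^\infty(Y)$ be real, supported in $\{|y|\leq\rho\}$, with $\|\varphi\|_{L^2(Y)}=1$. Put
\begin{align*}
S_\eta f(x):=(2\pi)^{-m/2}\int_Ye^{\ii\eta\cdot y}\varphi(y)f(x-y)\,dy,\qquad \eta\in Y.
\end{align*}
This is the Fourier multiplier $\widehat\varphi(\xi_Y-\eta)$, where $\xi_Y$ is the orthogonal projection of $\xi$ on $Y$. If $Y=\{0\}$, it is the identity.

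\begin{prop}\label{loc}{\rm (Localization in phase space)}
For bounded $w\geq 0$ and real bounded $V$, we have
\begin{gather}
\int_Y\int w(x)|S_\eta f(x)|^2dx\,d\eta=\int_Y\int\varphi(y)^2w(x+y)|f(x)|^2dx\,dy,\label{loc1}\\
\int_Y\big\|S_\eta e^{-\ii tH_V}f-e^{-\ii tH_V}S_\eta f\big\|_2^2\,d\eta\leq t^2\sup_{y\in Y,\,|y|\leq\rho}\|V(\cdot+y)-V\|_\infty^2\,\|f\|_2^2.\label{loc2}
\end{gather}
\end{prop}
{\bf Proof.} Plancherel's theorem in $\eta$ gives \eqref{loc1}. In particular, $S:f\mapsto(S_\eta f)_\eta$ is an isometry into $L^2(Y;L^2(\R^d))$, and it commutes with $\Delta$. In the same way,
\[
\|SVf-VSf\|^2=\int_Y\int\varphi(y)^2|V(x)-V(x+y)|^2|f(x)|^2dx\,dy.
\]
Now \eqref{loc2} follows from Duhamel's formula. $\hfill\Box$\\

Both formulas are useful only in those directions in which $V$ and $w$ are uniformly continuous. To measure the distance from a rough coefficient to a smooth one, we use the norm
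\begin{align}\label{norm}
[z]:=\sup_{\|f\|_2=1}\int_0^1\int|z(x)|\,|e^{\ii t\Delta}f(x)|^2dx\,dt,\qquad z\in L^\infty(\R^d).
\end{align}
A \emph{ridge sum} is a function $\sum_{k\in K}z_k(k\cdot x)$, where $K$ is a finite set of unit vectors and each $z_k:\R\to\R$ is smooth and bounded together with all its derivatives. We denote by $\sR=\sR(\R^d)$ the space of all real $z\in L^\infty$ for which there are ridge sums $z^{(j)}$ with
\[
\sup_j\|z^{(j)}\|_\infty<\infty,\qquad [z-z^{(j)}]\to0.
\]
It is a translation invariant vector space. Below, $\sL$ denotes a lattice of full rank in $\R^d\times\R^m$, $m\geq0$, with points $(\gamma,\gamma')$, and $\|z\|_{\rm ul}:=\sup_x\|z\|_{L^1(B(x,1))}$.

\begin{prop}\label{examples}
The following real functions belong to $\sR$:
\begin{itemize}
\item[\rm (i)] Bohr almost periodic functions;
\item[\rm (ii)] the functions $v(x_Y)$, where $Y$ is a subspace and $v\in\sR(Y)$, and the functions $v(k\cdot x)$, where $|k|=1$, $v\in L^\infty(\R)$ and $\|v(\cdot+s)-v\|_{\rm ul}\to0$ as $s\to0$;
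\item[\rm (iii)] bounded measurable functions which tend to zero at infinity;
\item[\rm (iv)] the functions $\sum_{(\gamma,\gamma')\in\sL}W(\gamma')g(x-\gamma)$, where $W\in C_c(\R^m)$ and $g$ is bounded, measurable and compactly supported. For $m=0$ these are all bounded measurable $\sL$-periodic functions.
\end{itemize}
\end{prop}

Let $BUC$ be the space of real bounded uniformly continuous functions. We will work under the following conditions:
\begin{itemize}
\item[\rm (H1)] $V\in\sR$;
\item[\rm (H2)] $w\geq0$, and there exist $b\in BUC$, $h\in\sR$ and $\kappa,\ell>0$ such that
\[
w\geq b+h,\qquad \frac1{|B(x,\ell)|}\int_{B(x,\ell)}(b+h)\geq3\kappa\quad\hbox{for all }x\in\R^d.
\]
\end{itemize}
The minorant $b+h$ is allowed to change sign.

\begin{thm}\label{main}
Let $d\geq1$ and assume (H1) and (H2). Then \eqref{eq} is observable from $(J,w)$ for every measurable $J\subset\R$ with $|J|>0$. The constant depends only on $V,h,J,\kappa,\ell$, on a bound for $\|b\|_\infty$ and on a modulus of continuity of $b$.
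\end{thm}

Next we describe a class of weights in which (H2) follows from thickness. Denote by $\sW$ the set of real $w\in L^\infty$ with the following property: for every $\varepsilon>0$ there are $b\in BUC$ and $h\in\sR$ such that
\[
|w-b|\leq h,\qquad \|h\|_{\rm ul}<\varepsilon.
\]
We say that $\Lambda\subset\R^d$ is of \emph{Meyer type} if it is contained in finitely many translates of a cut-and-project set
\begin{align}\label{cps}
\{\gamma:\ (\gamma,\gamma')\in\sL,\ \gamma'\in O\},\qquad O\subset\R^m\ \hbox{bounded}.
\end{align}
Every subset of a lattice is of this type. By the results of Meyer \cite{Me} and Lagarias \cite{La}, so is every relatively dense set $\Lambda$ for which $\Lambda-\Lambda$ is uniformly discrete. The vertex set of a Penrose tiling is an example.

\begin{thm}\label{sets}
Let $d\geq1$ and $V\in\sR$.
\begin{itemize}
\item[\rm (i)] Let $0\leq w\in\sW$ and let $J$ be bounded and measurable with $|J|>0$. Then \eqref{eq} is observable from $(J,w)$ if and only if $w$ is thick.
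\item[\rm (ii)] The sets $E$ with $\chi_E\in\sW$ form a Boolean algebra. It contains $\Lambda+F$ whenever $\Lambda$ is of Meyer type and $F$ is bounded and measurable. It also contains $\{x:k\cdot x\in A\}$ whenever $|k|=1$, $A\subset\R$ and $\|\chi_{A+s}-\chi_A\|_{\rm ul}\to0$ as $s\to0$.
\item[\rm (iii)] Let $\Lambda$ be relatively dense and of Meyer type, and let $F\subset\R^d$ and $J\subset\R$ be measurable sets of positive measure. Then \eqref{eq} is observable from $(J,\Lambda+F)$.
\end{itemize}
\end{thm}

\begin{rem}\rm Let us comment on the scope of these results.
\begin{itemize}
\item[(i)] By Proposition \ref{examples}, condition (H1) covers $V_1(x)+V_2(Rx)$ with bounded periodic $V_1,V_2$ and any rotation $R$. It covers $\sum_jv_j(x_j)$ with arbitrary $v_j\in BUC(\R)$. It also covers the many-body potentials
\[
\sum_jV_{\rm per}(x^j)+\sum_{i<j}v_{ij}(x^i-x^j),\qquad x^j\in\R^3,
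\]
with $V_{\rm per}$ bounded and periodic, and $v_{ij}$ bounded and vanishing at infinity. No smallness is assumed, and $V$ need not be related to the observation set.

\item[(ii)] In (iii) of Theorem \ref{sets}, $\Lambda+F$ may be nowhere dense and may have no periods at all. Taking $d=2$ and $\Lambda$ a lattice of periods of $V$, we recover the observability result of \cite{LM}. Since $BUC\subset\sW$, part (i) shows that the statement asked for in \cite[Question 1]{GK} holds with any potential in $\sR$.

\item[(iii)] By duality, \eqref{obs} with $w=\chi_E$ and $J\subset(0,T)$ gives exact controllability at time $T$ with $L^2$ controls supported in $J\times E$. Since $\|e^{-\ii tH_V}f-e^{-\ii t\lambda}f\|_2\leq|t|\,\|(H_V-\lambda)f\|_2$, it also gives
\[
\|f\|_2\lesssim\|(H_V-\lambda)f\|_2+\|f\|_{L^2(E)},\qquad f\in H^2,
\]
uniformly in the energy $\lambda\in\R$.

\item[(iv)] For $d\geq3$, part (iv) of Proposition \ref{examples} uses the decoupling theorem without loss from the recent preprint \cite{LD}, stated as Theorem \ref{dec} below. The assertions on $\Lambda+F$ and on discontinuous periodic potentials in those dimensions therefore depend on it. Theorem \ref{main}, the other examples and the cases $d\leq2$ do not.

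\item[(v)] We do not settle Wang's question. Our argument does not cover an arbitrary thick set, nor $\Lambda+F$ with both $\Lambda$ and $F$ arbitrary.
\end{itemize}
\end{rem}

Three ideas in the proof come from earlier work. Sorting frequencies by resonant subspaces and averaging the potential in the remaining directions is the approach of Anantharaman and Maci\`a \cite{AM} on tori. The use of integrability of free waves to approximate rough coefficients is due to Bourgain, Burq and Zworski \cite{BBZ,BZ}, and was developed in all dimensions by Burq and Zhu \cite{BZhu}. The use of analyticity in time for semibounded Hamiltonians goes back to Masuda \cite{Ma}. The additional point here is that, after averaging along a fast ray, the weight acquires a \emph{fixed} modulus of continuity in the non-resonant directions. Proposition \ref{loc} can then be applied a second time without any error, and this reduces the problem to bounded frequencies.

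We use the following notation. The Fourier transform is unitary, $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, $D=-\ii\nabla$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $a_+=\max(a,0)$. We write $A\lesssim B$ for $A\leq CB$. After translating time and shrinking $J$, we may assume in Sections 2--4 that $J\subset[0,1]$, and there we write
\[
Q(V,w;f):=\int_J\int w\,|e^{-\ii tH_V}f|^2dx\,dt.
\]
In this notation $w$ may also depend on $t$.

The rest of the paper is arranged in the following way. Section 2 contains two elementary estimates for the coefficients. In Section 3 we treat bounded frequencies, for arbitrary bounded potentials and moving thick weights. Theorem \ref{main} is proved in Section 4, Proposition \ref{examples} in Section 5 and Theorem \ref{sets} in Section 6. In the Appendix we prove the estimate which replaces decoupling when $d\leq2$.

\section{Estimates for the Coefficients}

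Testing \eqref{norm} on translates of a Gaussian, we see that
\begin{align}\label{compare}
\|z\|_{\rm ul}\lesssim[z]\leq\|z\|_\infty.
\end{align}

\begin{lem}\label{stab}{\rm (Stability)}
Let $V,V'$ be real with $\|V\|_\infty,\|V'\|_\infty\leq M$, and let $\|f\|_2=1$. Then
\begin{gather}
\int_0^1\int|z|\,|e^{-\ii tH_V}f|^2dx\,dt\leq(1+M)^2[z],\label{stab1}\\
\sup_{0\leq t\leq1}\|e^{-\ii tH_V}f-e^{-\ii tH_{V'}}f\|_2^2\leq2M(1+M)^2[V-V'].\label{stab2}
\end{gather}
\end{lem}
{\bf Proof.} Let $u(t)=e^{-\ii tH_V}f$. Then
\[
u(t)=e^{\ii t\Delta}f-\ii\int_0^te^{\ii(t-s)\Delta}Vu(s)\,ds,
\]
and Minkowski's inequality in $L^2(|z|\,dx\,dt)$ gives \eqref{stab1}. By Duhamel's formula, the norm of the difference in \eqref{stab2} is at most $\int_0^1\|(V-V')u(s)\|_2\,ds$. Since $|V-V'|^2\leq2M|V-V'|$, \eqref{stab2} follows from \eqref{stab1}. $\hfill\Box$

\begin{lem}\label{freeze}{\rm (Freezing along a ray)}
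Let $z=\sum_{k\in K}z_k(k\cdot x)$ be a ridge sum and let $\Pi\subset\R^d$ be a subspace. Then $z=z^\Pi+z^\circ$, where the two terms have the following properties.
\begin{itemize}
\item[\rm (i)] $z^\Pi$ is invariant under translations in $\Pi^\perp$, and $\|z^\Pi\|_\infty\leq\|z\|_\infty$.
\item[\rm (ii)] If $\zeta\in\Pi^\perp$ and $|k\cdot\zeta|\geq N>0$ for all $k\in K\setminus\Pi$, then
\[
\sup_{t\in\R}\Big\|\partial_x^\alpha\int_0^tz^\circ(x+2s\zeta)\,ds\Big\|_\infty\leq\frac{C(z,\alpha)}N,\qquad|\alpha|\geq1.
\]
\end{itemize}
\end{lem}
{\bf Proof.} Let $z'$ be the sum over $k\in K\cap\Pi$ and let $z''=z-z'$. For $k\in K\setminus\Pi$ and $|\alpha|\geq1$,
\[
\partial_x^\alpha\int_0^tz_k(k\cdot x+2sk\cdot\zeta)\,ds=k^\alpha\,\frac{z_k^{(|\alpha|-1)}(k\cdot x+2tk\cdot\zeta)-z_k^{(|\alpha|-1)}(k\cdot x)}{2k\cdot\zeta}.
\]
Thus (ii) holds for $z^\circ=z''-c_0$, whatever the constant $c_0$ is.

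To choose $c_0$, fix $\zeta_0\in\Pi^\perp$ with $k\cdot\zeta_0\neq0$ for all $k\in K\setminus\Pi$. The averages $t^{-1}\int_0^tz''(\cdot+2s\zeta_0)\,ds$ are bounded, and their gradients tend to zero uniformly as $t\to\infty$. Hence they converge pointwise to a constant $c_0$ along a sequence. Then $z^\Pi:=z'+c_0$ is a pointwise limit of averages of translates of $z$, which gives (i). $\hfill\Box$

\section{Low Frequency Estimates}

In this section the potential is only bounded, and the weight is only measurable and may move.

\begin{prop}\label{low}
Let $M,\kappa,\ell,R,c>0$ and let $J\subset[0,1]$ have positive measure. There exists $\varepsilon_0>0$ with the following property. Suppose that $V$ is real, $\|V\|_\infty\leq M$, and that $\omega(t,x)$ is measurable with
\[
0\leq\omega\leq M,\qquad\frac1{|B(x,\ell)|}\int_{B(x,\ell)}\omega(t,y)\,dy\geq\kappa\quad(t\in J,\ x\in\R^d).
\]
If $\|g\|_2=1$ and $\int_{|\xi|\leq R}|\widehat g|^2\geq c$, then $Q(V,\omega;g)\geq\varepsilon_0$.
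\end{prop}

We first prove a stationary lemma, by a compactness argument of Shnol type. It uses the following classical fact: if $q\in L^\infty(\R^d)$ is real, and $\psi\in H^1_{\rm loc}(\R^d)$ solves $\Delta\psi=q\psi$ and vanishes on a set of positive measure, then $\psi=0$. Indeed, $\psi$ has a zero of infinite order by \cite{FG}, and strong unique continuation \cite{JK} applies. For $d\leq2$ one may add dummy variables.

\begin{lem}\label{quasi}
Let $V_n$ be real and uniformly bounded, and let $\lambda\in\R$. Let $E_n$ be measurable sets with $\inf_{n,x}|E_n\cap B(x,\ell)|>0$. Then there is no sequence $\psi_n\in H^2$ such that $\|\psi_n\|_2=1$ and
\[
\|(H_{V_n}-\lambda)\psi_n\|_2+\|\chi_{E_n}\psi_n\|_2\to0.
\]
\end{lem}
{\bf Proof.} Suppose that there is such a sequence. It is bounded in $H^1$. Put
\[
r_n=|(H_{V_n}-\lambda)\psi_n|^2+\chi_{E_n}|\psi_n|^2,
\]
and choose positive numbers $\delta_n\to0$ with $\int r_n\leq\delta_n$. Consider the inequality
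\begin{align}\label{shnol}
\int e^{-|x-x_0|}\big(|\psi_n|^2+|\nabla\psi_n|^2+\delta_n^{-1}r_n\big)dx\leq C\int_{B(x_0,1)}|\psi_n|^2dx.
\end{align}
It holds after integration in $x_0$, with $C$ independent of $n$. Hence it holds for some $x_0=x_n$. The left side is positive, so the right side is positive too.

Translate $x_n$ to the origin and multiply $\psi_n$ by a constant, so that $\|\psi_n\|_{L^2(B(0,1))}=1$. By \eqref{shnol}, along a subsequence $\psi_n\to\psi$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, while $r_n\to0$ in $L^1_{\rm loc}$. We may also assume that $V_n\to V$ and $\chi_{E_n}\to\beta$ weakly-$*$ in $L^\infty$. Then
\[
\Delta\psi=(V-\lambda)\psi,\qquad\beta\psi=0,\qquad\int_{B(0,\ell)}\beta>0.
\]
So $\psi=0$, which contradicts $\|\psi\|_{L^2(B(0,1))}=1$. $\hfill\Box$\\

{\bf Proof of Proposition \ref{low}.} Suppose that $V_n,\omega_n,g_n$ satisfy the assumptions and that $\varepsilon_n:=Q(V_n,\omega_n;g_n)\to0$. Put $H_n=H_{V_n}+M\geq0$. The added constant does not change the modulus of the solution. Define
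\[
E_n=\Big\{x:\int_J\omega_n(t,x)\,dt\geq\frac{\kappa|J|}2\Big\},\qquad J_{n,x}=\Big\{t\in J:\omega_n(t,x)\geq\frac\kappa4\Big\}.
\]
Since $\omega_n\leq M$, Fubini's theorem gives
\begin{align}\label{En}
|E_n\cap B(x,\ell)|\geq\frac\kappa{2M}|B(x,\ell)|\quad(x\in\R^d),\qquad|J_{n,x}|\geq\frac{\kappa|J|}{4M}\quad(x\in E_n).
\end{align}

Let $F(\tau,x)=e^{-\ii\tau H_n}g_n(x)$ for ${\rm Im}\,\tau\leq0$. The function $F/(\tau-\ii)$ belongs to the $L^2(\R^d)$-valued Hardy space of the lower half plane. So it belongs to the scalar Hardy space for almost every $x$. Fix $s>0$ and let $P_s(t)=s/(\pi(s^2+t^2))$. The Poisson--Jensen inequality gives, for almost every $x$,
\[
\log|F(-\ii s,x)|^2\leq\int_\R P_s(t)\log|F(t,x)|^2dt.
\]
By \eqref{En}, there is $\nu>0$, independent of $n$ and $x$, such that $\int_{J_{n,x}}P_s\geq\nu$ for $x\in E_n$. For $A\geq1$ and almost every $x\in E_n$, the concavity of the logarithm now yields
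\begin{align*}
A^\nu|F(-\ii s,x)|^2&\leq\exp\int_\R P_s\log\big((1+A\chi_{J_{n,x}})|F(t,x)|^2\big)dt\\
&\leq\int_\R P_s|F(t,x)|^2dt+\frac{4A}{\pi s\kappa}\int_J\omega_n|F(t,x)|^2dt.
\end{align*}
Integrating in $x$, we obtain
\[
\|\chi_{E_n}e^{-sH_n}g_n\|_2^2\leq A^{-\nu}\Big(1+\frac{4A\varepsilon_n}{\pi s\kappa}\Big).
\]
Letting $n\to\infty$ and then $A\to\infty$, we see that the left side tends to zero for every $s>0$. By the Stone--Weierstrass theorem,
\begin{align}\label{SW}
\|\chi_{E_n}\phi(H_n)g_n\|_2\to0\qquad\hbox{for every }\phi\in C_0([0,\infty)).
\end{align}

Let $\mu_n$ be the spectral measure of $g_n$ for $H_n$, and pass to a subsequence along which $\mu_n\to\mu$ vaguely. Since
\[
c^{1/2}\leq\|\chi_{\{|D|\leq R\}}g_n\|_2\leq(R^2+2M+1)\|(H_n+1)^{-1}g_n\|_2,
\]
we have $\mu\neq0$. Let $\lambda\in{\rm supp}\,\mu$. Take continuous functions $\phi_j$ supported within distance $1/j$ of $\lambda$, with $\phi_j(\lambda)=1$. For fixed $j$, $\|\phi_j(H_n)g_n\|_2$ has a positive limit. By \eqref{SW}, for a sufficiently large $n=n(j)$ the normalized function $\psi_j=\phi_j(H_n)g_n/\|\phi_j(H_n)g_n\|_2$ satisfies
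\[
\|(H_n-\lambda)\psi_j\|_2+\|\chi_{E_n}\psi_j\|_2\leq2/j.
\]
This contradicts Lemma \ref{quasi} and \eqref{En}. $\hfill\Box$

\section{Observability for $V\in\sR$}

We will twice use the following observation. If $A,G\geq0$ are measurable and $\int A\leq C\int_\Omega G$, with $0<\int_\Omega G<\infty$, then
\begin{align}\label{select}
\hbox{there is a point of }\Omega\hbox{ at which }G>0\hbox{ and }A\leq CG.
\end{align}

{\bf Proof of Theorem \ref{main}.} Note that $w\geq(b+h)_+$. If the theorem fails, there are $f_n$ with $\|f_n\|_2=1$ and uniformly bounded, uniformly equicontinuous functions $b_n$ such that the averages of $b_n+h$ over all balls of radius $\ell$ are at least $3\kappa$, and
\begin{align}\label{null}
Q(V,(b_n+h)_+;f_n)\to0.
\end{align}
Fix uniformly bounded ridge sums $V^{(j)},h^{(j)}$ which converge to $V,h$ in the norm \eqref{norm}. Let $M$ bound the sup norms of $V$, $V^{(j)}$ and $b_n+h^{(j)}$. Let $\Gamma$ be the countable set of all directions which occur in these ridge sums. Finally, fix $\rho_0\in(0,1]$ such that
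\begin{align}\label{rho0}
|b_n(x+y)-b_n(x)|\leq\kappa/2\qquad\hbox{for all }n,\ x\hbox{ and }|y|\leq\rho_0.
\end{align}

{\it Step 1. The resonant subspace.} Consider the subspaces $\Pi$ spanned by subsets of $\Gamma$ for which
\[
\theta:=\limsup_{n\to\infty}\int_{|\xi_\Pi|\leq R}|\widehat f_n|^2d\xi>0\qquad\hbox{for some }R>0.
\]
The subspace $\{0\}$ is one of them. Choose one of maximal dimension, and fix $R$ and $\theta$. We pass to a subsequence along which the upper limit is a limit.

Let $k\in\Gamma\setminus\Pi$ and $N'>0$. The set $\{|\xi_\Pi|\leq R,\ |k\cdot\xi|\leq N'\}$ has bounded projection on $\Pi+\R k$. By maximality,
\begin{align}\label{escape}
\int_{|\xi_\Pi|\leq R,\ |k\cdot\xi|\leq N'}|\widehat f_n|^2d\xi\to0.
\end{align}

Now let $\varepsilon\in(0,1)$ be small. In the rest of the proof, $C$ and $c$ denote positive constants independent of $\varepsilon$ and of all the later choices. The constants $B_0,B_1,B_2,B_3$ may depend on $\varepsilon$, but not on the parameters $N$ and $n$ below.

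{\it Step 2. Localization in all variables.} Choose $V^\flat=V^{(j)}$ and $h^\flat=h^{(j)}$ with
\[
[V-V^\flat]+[h-h^\flat]\leq\varepsilon,
\]
and let $K\subset\Gamma$ be the finite set of their directions. Put $w_n=(b_n+h^\flat)_+$. Then $w_n\leq(b_n+h)_++|h-h^\flat|$. By Lemma \ref{stab} and \eqref{null}, we have $Q(V^\flat,w_n;f_n)\leq C\varepsilon$ for large $n$.

Choose $\rho>0$ such that $V^\flat$ and all the $w_n$ change by at most $\varepsilon$ under translations of length at most $\rho$. Let $S_\eta$ be defined with $Y=\R^d$ and a window $\varphi$ of radius $\rho$. By Proposition \ref{loc}, for large $n$,
\begin{align}\label{cost1}
\int Q(V^\flat,w_n;S_\eta f_n)\,d\eta\leq C\varepsilon.
\end{align}
Moreover,
\begin{align}\label{cost2}
\int\|S_\eta f_n\|_2^2\,d\eta=1,\qquad\int\|\langle D-\eta\rangle S_\eta f_n\|_2^2\,d\eta=\|\varphi\|_{H^1}^2=:B_0.
\end{align}
Fix $L$ with $\int_{|\xi|\leq L}|\widehat\varphi|^2\geq1/2$. For $N\geq1$, put
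\begin{gather*}
\Omega=\{\eta:\ |\eta_\Pi|\leq R+L,\ \ |k\cdot\eta_{\Pi^\perp}|\geq N\hbox{ for all }k\in K\setminus\Pi\},\\
G(\eta)=\int_{|\xi_\Pi|\leq R}|\widehat\varphi(\xi-\eta)|^2|\widehat f_n(\xi)|^2d\xi\leq\|S_\eta f_n\|_2^2.
\end{gather*}
If $|\xi_\Pi|\leq R$ and $|k\cdot\xi|\geq N+R+L$ for all $k\in K\setminus\Pi$, then $B(\xi,L)\subset\Omega$. So \eqref{escape} shows that $\int_\Omega G\geq\theta/4$ for large $n$.

Fix such an $n=n(N)$ for which \eqref{cost1} also holds. In view of \eqref{cost1} and \eqref{cost2}, we can apply \eqref{select} to
\[
A(\eta)=\|S_\eta f_n\|_2^2+B_0^{-1}\|\langle D-\eta\rangle S_\eta f_n\|_2^2+\varepsilon^{-1}Q(V^\flat,w_n;S_\eta f_n).
\]
For the resulting $\eta\in\Omega$, let
\[
\zeta=\eta_{\Pi^\perp},\qquad g=e^{-\ii\zeta\cdot x}S_\eta f_n/\|S_\eta f_n\|_2.
\]
Then $|k\cdot\zeta|\geq N$ for $k\in K\setminus\Pi$, $\|g\|_2=1$, and
\begin{align}\label{g}
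\|g\|_{H^1}\leq B_1,\qquad\int_{|\xi_\Pi|\leq R}|\widehat g|^2\geq c,\qquad Q(V^\flat,w_n;e^{\ii\zeta\cdot x}g)\leq C\varepsilon.
\end{align}

{\it Step 3. Averaging along the ray.} The Galilean transform
\[
v(t,x)=e^{-\ii\zeta\cdot x-\ii t|\zeta|^2}\big(e^{-\ii tH_{V^\flat}}(e^{\ii\zeta\cdot x}g)\big)(x+2t\zeta)
\]
solves $\ii\partial_tv=-\Delta v+V^\flat(x+2t\zeta)v$, $v(0)=g$. Write $V^\flat=V^\Pi+V^\circ$ as in Lemma \ref{freeze}, and put
\[
u(t)=e^{-\ii tH_{V^\Pi}}g,\qquad\Theta(t,x)=\int_0^tV^\circ(x+2s\zeta)\,ds.
\]
Since $\|V^\Pi\|_\infty\leq M$, conservation of energy and the spectral theorem give
\begin{align}\label{holder}
\|u(t)\|_{H^1}\leq CB_1,\qquad\|u(t+s)-u(t)\|_2\leq CB_1s^{1/2}\quad(0\leq s\leq1).
\end{align}
The function $e^{-\ii\Theta}u$ solves the equation for $v$ up to the error $[\Delta,e^{-\ii\Theta}]u$. By Lemma \ref{freeze} and \eqref{holder}, this error has $L^2$ norm at most $B_2/N$. Hence $\|v-e^{-\ii\Theta}u\|_2\leq B_2/N$ for $0\leq t\leq1$. If $N$ is large, \eqref{g} implies
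\begin{align}\label{moving}
\int_J\int w_n(x+2t\zeta)|u(t,x)|^2dx\,dt\leq C\varepsilon.
\end{align}

Choose $\delta\in(0,1)$, independently of $N$, such that
\[
B_1\delta^{1/2}\leq\varepsilon,\qquad|(J+s)\setminus J|\leq\varepsilon\quad(0\leq s\leq\delta).
\]
By \eqref{holder} and a shift in time, \eqref{moving} remains true, with a larger $C$, when the weight is replaced by $w_n(x+2(t+s)\zeta)$, $0\leq s\leq\delta$. Define
\[
a(x)=\frac1\delta\int_0^\delta(b_n+h^\flat)(x+2s\zeta)\,ds.
\]
Averaging in $s$ and using the convexity of the positive part, we obtain
\begin{align}\label{aplus}
\int_J\int a_+(x+2t\zeta)|u(t,x)|^2dx\,dt\leq C\varepsilon.
\end{align}

We need two properties of $a$. First, $\|h-h^\flat\|_{\rm ul}\lesssim\varepsilon$ by \eqref{compare}. So for small $\varepsilon$ the averages of $a$ over all balls of radius $\ell$ are at least $2\kappa$. Second, apply Lemma \ref{freeze} to $h^\flat$. The first term of the decomposition is invariant under $\Pi^\perp$, and the contribution of the second term to $a$ has gradient at most $B_3/(N\delta)$. We now fix $N$ so large that also $B_3/(N\delta)\leq\kappa/2$. Together with \eqref{rho0}, this gives
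\[
|a(x+y)-a(x)|\leq\kappa\qquad(y\in\Pi^\perp,\ |y|\leq\rho_0).
\]
Consequently $\omega:=(a-\kappa)_+$ satisfies $0\leq\omega\leq M$, its averages over all balls of radius $\ell$ are at least $\kappa$, and
\begin{align}\label{omega}
\omega(x+y)\leq a_+(x)\qquad(y\in\Pi^\perp,\ |y|\leq\rho_0).
\end{align}

{\it Step 4. Localization in the non-resonant variables.} Let $S'_\sigma$, $\sigma\in\Pi^\perp$, be defined with $Y=\Pi^\perp$ and a window $\varphi_0$ of radius $\rho_0$. Fix $L_0$ with $\int_{|\xi|\leq L_0}|\widehat\varphi_0|^2\geq1/2$. Neither $\varphi_0$ nor $L_0$ depends on $\varepsilon$.

Since $V^\Pi$ is invariant under $\Pi^\perp$, the operators $S'_\sigma$ commute with $e^{-\ii tH_{V^\Pi}}$. By \eqref{loc1}, \eqref{omega} and \eqref{aplus},
\[
\int_{\Pi^\perp}Q\big(V^\Pi,\omega(x+2t\zeta);S'_\sigma g\big)\,d\sigma\leq C\varepsilon.
\]
On the other hand, \eqref{g} shows that
\[
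G'(\sigma):=\int_{|\xi-\sigma|\leq R+L_0}|\widehat{S'_\sigma g}(\xi)|^2d\xi\qquad\hbox{satisfies}\qquad\int_{\Pi^\perp}G'(\sigma)\,d\sigma\geq c/2.
\]
Apply \eqref{select} to $G'$ and $\|S'_\sigma g\|_2^2+\varepsilon^{-1}Q(V^\Pi,\omega(x+2t\zeta);S'_\sigma g)$. For the resulting $\sigma$, put $g'=e^{-\ii\sigma\cdot x}S'_\sigma g/\|S'_\sigma g\|_2$. The Galilean transform with frequency $\sigma\in\Pi^\perp$ leaves $V^\Pi$ unchanged. Therefore
\[
\|g'\|_2=1,\qquad\int_{|\xi|\leq R+L_0}|\widehat{g'}|^2\geq c,\qquad Q\big(V^\Pi,\omega(x+2t(\zeta+\sigma));g'\big)\leq C\varepsilon.
\]
Here $M,\kappa,\ell,R,L_0,c$ and $C$ are all independent of $\varepsilon$. For small $\varepsilon$ this contradicts Proposition \ref{low}. $\hfill\Box$

\section{Approximation by Ridge Sums}

To prove (iv) of Proposition \ref{examples}, we need an estimate for exponential sums. We use the following form of the Bourgain--Demeter theorem \cite{BD}, in which the factor $\delta^{-\varepsilon}$ is absent.

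\begin{thm}\label{dec}{\rm (\cite{LD})}
Let $2\leq p<2(d+2)/d$ and $0<\delta<1$. Suppose that the Fourier transform of $F$ is supported in the $\delta$-neighbourhood of $\{(\xi,-|\xi|^2):|\xi|\leq1\}\subset\R^{d+1}$. Let $F_\theta$ be the Fourier restrictions of $F$ to the sets $\theta\times\R$, where $\theta$ runs over a grid of cubes of side $\delta^{1/2}$. Then
\[
\|F\|_{L^p(\R^{d+1})}\leq C_{p,d}\Big(\sum_\theta\|F_\theta\|_{L^p(\R^{d+1})}^2\Big)^{1/2}.
\]
\end{thm}
A single exponent $p>2$ is enough for us. Let $\mathbb T=\R^{d+m}/\sL$, with its probability measure, and let $\sL^*$ be the dual lattice, with points $(k,k')$.

\begin{lem}\label{expsum}
There exists $p=p(d)\in(2,\infty)$ with the following property. Let $X\subset\sL^*$ be a finite set in which distinct points have first components at distance at least $1$. For $\vartheta\in\R^d$, put
\[
U(t,x,y)=\sum_{(k,k')\in X}a_k\,e^{\ii(k\cdot x+k'\cdot y-t|k+\vartheta|^2)}.
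\]
Then $\|U\|_{L^p(\mathbb T;L^2(0,1))}\leq C_d\|a\|_{\ell^2}$.
\end{lem}
{\bf Proof.} For $d\leq2$ a direct proof is given in the Appendix. In general, fix $2<p<2(d+2)/d$ and take $N\geq2$ with $|k+\vartheta|\leq N$ on $X$. The points $\xi_k=(k+\vartheta)/N$ are $N^{-1}$-separated. Let $\Phi$ be a Schwartz function on $\R^{d+1}$ with Fourier support in the unit ball and $|\Phi|\geq1$ on $[0,1]^{d+1}$. We apply Theorem \ref{dec} with $\delta=N^{-2}$ to
\[
\Phi(N^{-2}x,N^{-2}t)\sum_ka_k\,e^{\ii(\xi_k\cdot x-t|\xi_k|^2)}.
\]
Only boundedly many terms contribute to each cube $\theta$. After rescaling, we get
\[
N^{-d}\int_{[0,N]^d}\int_0^1|U(t,x,0)|^pdt\,dx\lesssim\|a\|_{\ell^2}^p.
\]
A translation by a point of $\mathbb T$ changes only the phases of the $a_k$. Averaging over these translations, we obtain $\|U\|_{L^p(\mathbb T\times(0,1))}\lesssim\|a\|_{\ell^2}$. The lemma follows from H\"older's inequality in $t$. $\hfill\Box$

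\begin{lem}\label{meyer}
Let $O\subset\R^m$ and $O_1\subset\R^d$ be bounded, and let $q=p/(p-2)$, with $p$ as in Lemma \ref{expsum}. For bounded measurable $g$ supported in $O_1$, we have
\[
\Big[\sum_{(\gamma,\gamma')\in\sL,\ \gamma'\in O}|g(\cdot-\gamma)|\Big]\leq C(\sL,O,O_1)\|g\|_q.
\]
\end{lem}
{\bf Proof.} Denote the sum by $z$. Let $B$ be the unit ball of $\R^m$, and put
\[
Z(x,y)=\sum_{(\gamma,\gamma')\in\sL}|g(x-\gamma)|\chi_B(y-\gamma').
\]
This function is $\sL$-periodic, and $\|Z\|_{L^q(\mathbb T)}\lesssim\|g\|_q$. Take $\psi$ with $\widehat\psi\in C_c^\infty(\R^m)$ and $|\psi|\geq1$ on $O+B$. Then
\[
z(x)\lesssim\int Z(x,y)|\psi(y)|^2dy.
\]
If $m=0$, the variable $y$ is omitted.

It suffices to consider $f$ with $\widehat f\in C_c^\infty$. Let $\mathscr C$ be a bounded fundamental domain of $\sL^*$. The Bloch decomposition of $e^{\ii t\Delta}f\otimes\psi$ gives
\[
\int_0^1\int z|e^{\ii t\Delta}f|^2dx\,dt\lesssim\int_{\mathscr C}\int_{\mathbb T}Z\int_0^1|U_{\vartheta,\vartheta'}|^2dt\,d(x,y)\,d(\vartheta,\vartheta'),
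\]
where
\[
U_{\vartheta,\vartheta'}=\sum_{(k,k')\in\sL^*}\widehat f(k+\vartheta)\widehat\psi(k'+\vartheta')\,e^{\ii(k\cdot x+k'\cdot y-t|k+\vartheta|^2)}.
\]
In this sum $k'$ stays in a fixed bounded set. So the number of terms with $k$ in any given unit ball is uniformly bounded, and the sum splits into boundedly many sums of the form considered in Lemma \ref{expsum}. By that lemma and H\"older's inequality, the right side is at most
\[
C\|Z\|_{L^q(\mathbb T)}\int_{\mathscr C}\sum_{(k,k')\in\sL^*}|\widehat f(k+\vartheta)\widehat\psi(k'+\vartheta')|^2d(\vartheta,\vartheta')\lesssim\|g\|_q\|f\|_2^2.
\]
This proves the lemma. $\hfill\Box$\\

In what follows, $\varrho$ is a Schwartz function on $\R$ with $|\varrho|\geq1$ on $[0,1]$ and ${\rm supp}\,\widehat\varrho\subset[-1,1]$.\\

{\bf Proof of Proposition \ref{examples}.} To show that $z\in\sR$, it suffices to find uniformly bounded functions $z_j$, each a uniform limit of ridge sums, such that $[z-z_j]\to0$.

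(i) Real trigonometric polynomials are ridge sums.

(ii) We have $e^{\ii t\Delta}=e^{\ii t\Delta_{Y^\perp}}e^{\ii t\Delta_Y}$, and the first factor is unitary and commutes with functions of $x_Y$. Hence the norm $[z(x_Y)]$ on $\R^d$ is at most the norm $[z]$ on $Y$. This proves the first assertion.

For the second one we may thus assume $d=1$. The mollifications of $v$ converge to $v$ in $\|\cdot\|_{\rm ul}$, so it suffices to show that $[z]\lesssim\|z\|_{\rm ul}$. Put $f_\lambda=\widehat\varrho(D^2-\lambda)f$. By Plancherel's theorem in time,
\[
\int_0^1|e^{\ii t\Delta}f(x)|^2dt\leq\int_\R|f_\lambda(x)|^2d\lambda.
\]
The spectrum of $f_\lambda$ lies in two intervals of length at most $2$. Therefore
\[
\int|z||f_\lambda|^2dx\leq\|z\|_{\rm ul}\sum_{n\in\mathbb Z}\sup_{[n,n+1]}|f_\lambda|^2\lesssim\|z\|_{\rm ul}\|f_\lambda\|_2^2.
\]
It remains to integrate in $\lambda$.

(iii) The Strichartz estimate in $L^{2(d+2)/d}_{t,x}$ gives $[z]\lesssim\|z\|_{(d+2)/2}$. Together with \eqref{compare}, this reduces the claim to showing that every real $z\in C_0(\R^d)$ is a uniform limit of ridge sums. Approximation results of this kind are known, see \cite{vN}; we include a proof.

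By density we may assume that $\widehat z\in C_c^\infty(\R^d\setminus\{0\})$. Fourier inversion in polar coordinates gives
\[
z(x)=\int_{S^{d-1}}z_e(e\cdot x)\,d\mu(e).
\]
Here $\mu$ is the uniform probability measure, the $z_e$ are real Schwartz functions, $z_e(s)$ is jointly continuous, and $|z_e(s)|\lesssim\langle s\rangle^{-1}$. Replace $\mu$ by finitely supported probability measures $\mu_j$ which converge weakly to $\mu$. We obtain ridge sums $z^{(j)}$ which converge to $z$ locally uniformly. Moreover,
\[
\limsup_{j\to\infty}\sup_{|x|\geq r}|z^{(j)}(x)|\lesssim\lim_{j\to\infty}\sup_{|e'|=1}\int\langle re\cdot e'\rangle^{-1}d\mu_j(e)=\int\langle re_1\rangle^{-1}d\mu(e).
\]
The last integral tends to zero as $r\to\infty$. Hence the convergence is uniform on $\R^d$.

(iv) Denote the sum by $z_g$. If $g$ is continuous, then $z_g$ is the restriction to $y=0$ of the continuous $\sL$-periodic function $\sum W(\gamma'-y)g(x-\gamma)$. So it is Bohr almost periodic. In general, choose uniformly bounded continuous functions $g_j$, supported in a fixed ball, with $g_j\to g$ in $L^q$. The functions $z_{g_j}$ are uniformly bounded, and $[z_g-z_{g_j}]\to0$ by Lemma \ref{meyer} with $O={\rm supp}\,W$. $\hfill\Box$

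\section{Observability from Thick Sets}

{\bf Proof of (i) of Theorem \ref{sets}.} Suppose that the averages of $w$ over all balls of radius $\ell$ are at least $4\kappa>0$. Choose $b\in BUC$ and $h\in\sR$ with $|w-b|\leq h$, and with $\|h\|_{\rm ul}$ so small that the averages of $2h$ over these balls are at most $\kappa$. Then
\[
w-2h\leq b-h\leq w.
\]
So (H2) holds with $b$ and $-h$, and Theorem \ref{main} applies.

The converse is the usual wave packet argument, cf.\ \cite{HWW,MP}. Assume \eqref{obs}, and let $u$ be the solution whose initial value is a fixed normalized Gaussian translated to $x_0$. Then $\|u(t)\|_{H^1}\lesssim1$, uniformly in $t$ and $x_0$. Let $0\leq\phi\leq1$ be smooth, equal to $0$ on $B(0,1/2)$ and to $1$ outside $B(0,1)$. The continuity equation gives
\[
\Big|\frac d{dt}\int\phi\Big(\frac{x-x_0}\ell\Big)|u|^2dx\Big|\lesssim\frac1\ell.
\]
Since $J$ is bounded, the part of the integral in \eqref{obs} outside $B(x_0,\ell)$ can be absorbed for a large $\ell$ independent of $x_0$. Take $r>2$ with $H^1\subset L^r$. By H\"older's inequality,
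\[
1\lesssim\int_J\int_{B(x_0,\ell)}w|u|^2dx\,dt\lesssim\|w\|_{L^{r/(r-2)}(B(x_0,\ell))}.
\]
As $w$ is bounded, it is thick. $\hfill\Box$\\

{\bf Proof of (ii) and (iii) of Theorem \ref{sets}.} The class $\sW$ is translation invariant and is preserved by $w\mapsto1-w$. It is closed under taking minima, because
\[
|\min(w_1,w_2)-\min(b_1,b_2)|\leq|w_1-b_1|+|w_2-b_2|.
\]
Hence the sets in question form a Boolean algebra.

To treat $\Lambda+F$, we may therefore assume that $\Lambda$ is contained in the set \eqref{cps}. Choose $W\in C_c(\R^m)$ with $W\geq\chi_O$. Let $g$ be continuous and supported in a fixed ball containing $\overline F$ in its interior, with $0\leq g\leq1$ and $\|\chi_F-g\|_1$ small. Put
\[
b=\min\Big(1,\sum_{\lambda\in\Lambda}g(\cdot-\lambda)\Big),\qquad h=\sum_{(\gamma,\gamma')\in\sL}W(\gamma')\,|\chi_F-g|(\cdot-\gamma).
\]
On each unit ball only boundedly many terms of these sums are non-zero. So $b\in BUC$ and $\|h\|_{\rm ul}\lesssim\|\chi_F-g\|_1$. By (iv) of Proposition \ref{examples}, $h\in\sR$. Since $\chi_{\Lambda+F}=\min(1,\sum_\lambda\chi_F(\cdot-\lambda))$, we have $|\chi_{\Lambda+F}-b|\leq h$. Thus $\chi_{\Lambda+F}\in\sW$.

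For the set $\{k\cdot x\in A\}$, let $v$ be a mollification of $\chi_A$, and take $b=v(k\cdot x)$ and $h=|\chi_A-v|(k\cdot x)$. Then $h\in\sR$ by (ii) of Proposition \ref{examples}, and $\|h\|_{\rm ul}$ is as small as we wish. This proves (ii).

In (iii) we may replace $F$ and $J$ by bounded subsets of positive measure. Then $\Lambda+F$ is thick, since $\Lambda$ is relatively dense, and the assertion follows from (i) and (ii). $\hfill\Box$

\section{Appendix}

Here we prove Lemma \ref{expsum} for $d\leq2$, with $p=4$, without decoupling. The argument is the one of Zygmund \cite{Zy}, as adapted to Schr\"odinger waves in \cite{BBZ}. Put
\[
U_\lambda(x,y)=\sum_{(k,k')\in X}\widehat\varrho(|k+\vartheta|^2-\lambda)\,a_k\,e^{\ii(k\cdot x+k'\cdot y)}.
\]
By Plancherel's theorem in time and Minkowski's inequality,
\[
\|U\|_{L^4(\mathbb T;L^2(0,1))}^2\leq\int_\R\|U_\lambda\|_{L^4(\mathbb T)}^2d\lambda.
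\]
Since $\int\|U_\lambda\|_{L^2(\mathbb T)}^2d\lambda\lesssim\|a\|_{\ell^2}^2$, it suffices to show that $\|U_\lambda\|_{L^4(\mathbb T)}\lesssim\|U_\lambda\|_{L^2(\mathbb T)}$. This follows from Parseval's identity for $|U_\lambda|^2$ and the Cauchy--Schwarz inequality, once we know that every non-zero point of $\sL^*$ is a difference of two frequencies of $U_\lambda$ in only boundedly many ways.

Let $e$ be the first component of such a difference, so that $|e|\geq1$. Suppose that $k$ and $k+e$ both occur in $U_\lambda$, and put $\xi=k+\vartheta+e/2$. Then $\big||\xi\pm e/2|^2-\lambda\big|\leq1$, and hence
\[
|\xi\cdot e|\leq1,\qquad\big||\xi|^2+|e|^2/4-\lambda\big|\leq1.
\]
So the component of $\xi$ along $e$ has size at most $1$. If $d=2$, the square of the other component lies in a fixed interval of length $3$. Thus $\xi$ lies in the union of two balls of bounded radius. As the points $k$ are $1$-separated, there are only boundedly many possibilities. $\hfill\Box$

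\end{document}
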